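\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\unc}{unc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Tiling with Squares and Packing Dominos in Arbitrary Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a polygon, possibly with holes, given by $n$ corners with rational coordinates of $L$ bits. We study tiling and packing problems for the set of grid cells contained in $P$. When $P$ is a polyomino, Aamand, Abrahamsen, Ahle, and Rasmussen showed how to find the maximum number of dominos in $O(n^3\polylog n)$ time, and how to decide tileability by $k\times k$ squares in $O(n\log n)$ time. A single slanted edge can make these algorithms exponential.

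We allow edges of all slopes. We compute the maximum number of dominos in $n^2\theta^{-3}L^{O(1)}$ time, where $\theta$ is the smallest angle between two non-parallel edges. For polyominos this gives $O(n^2\polylog n)$ time. We then show that a condition on the angles is needed: without one, tiling with dominos is coNP-complete already for convex quadrilaterals, and packing dominos is \#P-hard already for triangles. In contrast, tileability by $k\times k$ squares can be decided in polynomial time for every polygon.
\end{abstract}

\section{Introduction}

Draw a triangle on squared paper and cross out every square that is not completely inside it. How many dominos fit on the squares that remain? For a small triangle this is a puzzle, and for one of moderate size it is a bipartite matching problem~\cite{BLS}. But six numbers of a hundred digits each describe a triangle whose squares cannot be listed. These squares can still be counted quickly~\cite{Barvinok}, and one may hope that the same is true of the dominos. For general polygons, the question models the joining of chips on a wafer into larger units~\cite{HM} when the outline of the usable area does not follow the grid.

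Domino algorithms have been developed for more and more compact descriptions of the container. For polyominos without holes, Thurston~\cite{Thurston} decided tileability in time nearly linear in the area, and Pak, Sheffer, \& Tassy~\cite{PST} in time nearly linear in the perimeter. Aamand, Abrahamsen, Ahle, \& Rasmussen~\cite{AAAR} gave the first algorithms that are polynomial when a polyomino, which may have holes, is given by its $n$ corners in binary. They find a maximum domino packing in $O(n^3\polylog n)$ time and decide tileability by $k\times k$ squares in $O(n\log n)$ time.

These two algorithms need axis-parallel edges. The cells along any other edge form a staircase, which in general has exponentially many corners. Moreover, the analysis in~\cite{AAAR} starts from a packing that misses only $O(n)$ cells. No such packing need exist in a polygon: in the chessboard colouring of the triangle with corners $(0,0),(m,0),(0,m)$, one colour has about $m/2$ more cells than the other.

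\paragraph{Our contribution.}
Let $P$ be a polygon with $n$ corners whose coordinates are fractions of $L$-bit integers. We write $C(P)$ for the set of grid cells contained in $P$, and $\nu(P)$ for the maximum number of disjoint dominos that can be formed from these cells. Thus pieces are always aligned with the grid, which is no restriction when $P$ is a polyomino. Let $\theta\in(0,\pi/2]$ be the smallest angle between the lines through two non-parallel edges of $P$.

\begin{theorem}\label{thm:packing}
The number $\nu(P)$ can be computed deterministically in $n^2\theta^{-3}L^{O(1)}$ time.
\end{theorem}

In particular, we can decide within this time whether $C(P)$ has a domino tiling. The bound is $n^2L^{O(1)}$ for every fixed finite set of edge directions, and also for orthogonal polygons that are turned arbitrarily against the grid. It is polynomial whenever $1/\theta$ is, however large the denominators of the slopes are. A polyomino can be shrunk to one with coordinates of size $O(n^2)$ without changing the number of uncovered cells~\cite[Section~4.6]{AAAR}. Hence Theorem~\ref{thm:packing} also lowers the bound of~\cite{AAAR} to $O(n^2\polylog n)$, in their model of unit-cost operations on coordinates.

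One would like a polynomial bound with no reference to $\theta$. Our second result rules this out unless $\mathrm{P}=\mathrm{NP}$, and determines the complexity of the unrestricted problems.

\begin{theorem}\label{thm:hard}
\begin{enumerate}
\item[(a)] Deciding whether $C(P)$ can be tiled with dominos is in coNP for all polygons, and it is coNP-hard for convex quadrilaterals.
\item[(b)] With a \#P oracle, $\nu(P)$ can be computed in polynomial time for all polygons. Computing it for triangles is \#P-hard under Turing reductions.
\end{enumerate}
\end{theorem}

Note that part (b) concerns the \emph{size} of a maximum packing and not the number of packings. For squares, small angles cause no trouble.

\begin{theorem}\label{thm:squares}
Whether $C(P)$ can be tiled with $k\times k$ squares can be decided in time polynomial in $n$, $L$, and $\log k$.
\end{theorem}

Table~\ref{tab:results} gives an overview. We do not claim that the exponents in Theorem~\ref{thm:packing} are optimal, and we leave open the complexity of domino \emph{tiling} for triangles.

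\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c|c}
Problem & Polyominos~\cite{AAAR} & Polygons, in terms of $\theta$ & All polygons\\ \hline
Packing dominos & $O(n^3\polylog n)$ & $n^2\theta^{-3}L^{O(1)}$ & \#P-hard for $n=3$\\
Tiling with dominos & $O(n^3\polylog n)$ & $n^2\theta^{-3}L^{O(1)}$ & coNP-complete for $n=4$\\
Tiling with squares & $O(n\log n)$ & polynomial & polynomial
\end{tabular}
\caption{The last two columns are proved in this paper.}
\label{tab:results}
\end{table}

\paragraph{Further related work.}
Packing $2\times2$ squares is NP-hard for polyominos~\cite{BJLSS}, even without holes~\cite{AS}; see~\cite{EPTAS} for a recent approximation scheme for packing squares in general polygons. Our hardness result belongs to a line of work on lattice point problems that are hard in fixed dimension. Eisenbrand \& H\"ahnle~\cite{EH} proved that it is NP-hard to find a translate of a convex polygon containing the fewest lattice points. Nguyen \& Pak studied this problem further for polytopes~\cite{NPtrans}, and used continued fractions to prove hardness of Presburger sentences with a bounded number of variables and inequalities~\cite{NPshort}.

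\subsection{Our techniques}

\paragraph{Tiling with $k\times k$ squares.}
The position of a cell within its tile is dictated by the boundary to its left and the boundary below it. A conflict between two neighbouring cells can therefore be found by integer programming in fixed dimension.

\paragraph{Packing with dominos.}
We work with vertex covers instead of matchings. After turning the grid by $45^\circ$, a cover is described by a division of $P$ into two parts. We choose an optimal division whose walls are as short as possible in the Euclidean sense. Each wall then either lies on one of $O(n)$ lines near the corners, much as in Hanan's theorem on Steiner trees~\cite{Hanan}, or runs straight across a corridor. There can be exponentially many walls of the second kind, but they interact only along their corridor, and we handle them with continued fractions. What remains is a planar minimum cut problem of size $O(n^2)$. From~\cite{AAAR} we take the plan of treating corridors, called pipes, separately and finishing with a planar flow computation.

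\paragraph{Hardness.}
The colours of the cells along an edge define a walk with steps $\pm1$. A thin trapezoid can be tiled when the walks of its two long edges never get too far apart. We choose one slope so that its walk peaks at times that encode all subset sums of given numbers, and the other so that its walk tests the time modulo a power of two.

\section{Preliminaries}

A \emph{cell} is a square $[i,i+1]\times[j,j+1]$ with $i,j\in\Z$, and a \emph{domino} is a pair of cells with a common side. A \emph{polygon} is a compact set that is the closure of its interior and is bounded by finitely many segments, its \emph{edges}, which meet only in common endpoints, its \emph{corners}. Corners are counted with multiplicity, so $n$ is also the number of edges. Note that $\log n=O(L)$. Running times count bit operations.

We use the following known results.
\begin{itemize}
\item \emph{K\H{o}nig's theorem.} In a bipartite graph, a maximum matching and a minimum vertex cover have the same size. Equivalently, a maximum matching misses exactly $\max_X(|X|-|\Gamma(X)|)$ vertices of one colour class, where $X$ ranges over the subsets of that class and $\Gamma(X)$ is the set of neighbours of $X$.
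\item In fixed dimension, one can decide in polynomial time whether a rational polytope contains an integer point~\cite{Lenstra}, and one can count these points in polynomial time~\cite{Barvinok}.
\item In a directed planar graph with $m$ vertices, arc capacities, and any number of sources and sinks, a maximum flow can be found with $O(m\log^3m)$ operations~\cite{BKMNW}.
\item Subset Sum is NP-complete~\cite{Karp}, and counting its solutions is \#P-complete~\cite{Simon}.
\item If a function $f(x,j)$ with non-negative integer values can be computed in polynomial time with an NP oracle, then $\sum_{j=1}^{r}f(x,j)$, for $r$ given in binary, can be computed in polynomial time with a \#P oracle~\cite{TW}.
\end{itemize}

\section{Tiling with squares}

In this section we identify a cell with its lower left vertex $p\in\Z^2$ and write $e_1,e_2$ for the unit vectors. For $p\in C(P)$, let $\phi_1(p)\in\{0,\dots,k-1\}$ be the number, modulo $k$, of cells to the left of $p$ in the maximal horizontal run of $C(P)$ containing $p$. Define $\phi_2(p)$ in the same way from the cells below $p$, and let $\phi=(\phi_1,\phi_2)$. The sweep in~\cite{AAAR} maintains similar residues.

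\begin{lemma}\label{lem:squares}
$C(P)$ can be tiled with $k\times k$ squares if and only if the following holds for all $p\in C(P)$ and $i\in\{1,2\}$: if $\phi_i(p)<k-1$, then $p+e_i\in C(P)$ and $\phi(p+e_i)=\phi(p)+e_i$.
\end{lemma}

\begin{proof}
In a tiling, $\phi(p)$ is the position of $p$ within its tile, so the condition holds. Conversely, assume the condition. Every $p$ with $\phi(p)=0$ is then the lower left cell of a $k\times k$ square in $C(P)$ on which $\phi(q)=q-p$, and this formula shows that the squares are disjoint. If $q\in C(P)$ and $\phi_i(q)>0$, then $q-e_i\in C(P)$ and $\phi_i(q-e_i)<k-1$, so $\phi(q-e_i)=\phi(q)-e_i$. By induction $\phi(q-\phi(q))=0$, so $q$ lies in one of the squares.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:squares}]
Let $E=\{p\in\R^2: p+[0,1]^2\subseteq P\}$. The points $p$ for which $p+(0,1)^2$ meets a given edge form an open convex polygon with at most six sides. Thus $E$ is a union of faces, of dimensions $0$, $1$, and $2$, of an arrangement of at most $6n$ lines. Refine the arrangement by the horizontal and vertical lines through all its vertices.

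For $p\in E$, let $\ell_i(p)$ be the least $i$th coordinate on the maximal segment of $E$ through $p$ in direction $e_i$. The functions $\ell_1,\ell_2$ are affine on each face in $E$. Two adjacent points of $\Z^2$ both lie in $E$ exactly when the segment between them does, so $\phi_i(p)=(p_i-\lceil\ell_i(p)\rceil)\bmod k$. In other words, $\phi_i(p)=a_i$ if and only if $0\le a_i<k$ and some integer $q_i$ satisfies
\[
\ell_i(p)\le p_i-a_i-kq_i<\ell_i(p)+1 .
\]
Once we fix $i$ and the faces containing $p$ and $p+e_i$, a violation of the condition in Lemma~\ref{lem:squares} is therefore a solution of one of $O(1)$ integer programs with $O(1)$ variables. Strict inequalities become weak ones after clearing denominators. There are polynomially many pairs of faces, and we solve all the programs.
\end{proof}

\section{Packing dominos}\label{sec:packing}

\paragraph{Naive algorithm.}
One can compute $\nu(P)$, in time polynomial in the area, as a minimum vertex cover of the adjacency graph of the cells. We first rewrite this problem, using the picture behind the correspondence between domino tilings and square ice~\cite{EKLP}.

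Throughout Section~\ref{sec:packing} we use the coordinates $(X,Y)=(\frac{x+y}2,\frac{y-x}2)$, and lengths and directions refer to them. The grid points with $x+y$ even become the points of $\Z^2$, which we call \emph{nodes}. The others become the points of $(\Z+\frac12)^2$, which we call \emph{posts}. A cell becomes a diamond with two diagonals of length $1$, one joining two nodes and one joining two posts. If the cell lies in $P$, we call the first diagonal a \emph{link}. Two cells of $C(P)$ form a domino exactly when their links are perpendicular and share a node.

Let $V$ be the set of nodes in $P$. A \emph{labelling} gives each node of $V$ the label $0$ or $1$, and we identify it with the set $S$ of nodes labelled $1$. A horizontal link is \emph{paid} if it has an end labelled $0$, and a vertical link is \emph{paid} if it has an end labelled $1$. The \emph{cost} $F(S)$ is the number of paid links.

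\begin{lemma}\label{lem:konig}
We have $\nu(P)=\min_SF(S)$, and $F(S\cap S')+F(S\cup S')\le F(S)+F(S')$ for all $S,S'$.
\end{lemma}

\begin{proof}
Every domino has a paid link, so the paid links form a vertex cover. Conversely, at each node a vertex cover contains all the horizontal links or all the vertical links. If $S$ is the set of nodes where it contains all the vertical links, then it contains every paid link. K\H{o}nig's theorem gives the first claim. The second holds link by link.
\end{proof}

The cost is invariant under the reflections in the axes, and under exchanging $X$ with $Y$ and $0$ with $1$ at the same time. We state definitions and lemmas for rows and transfer them to columns by the latter symmetry.

\subsection{The algorithm}\label{sec:algo}

\paragraph{Step 1: Perturb $P$.}
We change $P$ slightly, keeping $C(P)$, so that no node or post lies on the boundary and no edge has slope $\pm1$. Afterwards $P$ has $O(n)$ corners of $O(L)$ bits, and any two edges of length at least $1$ are parallel or make an angle of at least $\theta/2$. An edge is \emph{steep} if its angle with the horizontal exceeds $45^\circ$, and \emph{flat} otherwise.

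\paragraph{Step 2: Find the pipes.}
A \emph{track} is a horizontal or vertical line through posts. It is \emph{special} if it passes within distance $2$ of a corner, and \emph{ordinary} otherwise. Consider the closed strip between two consecutive special horizontal tracks that have an ordinary track between them. It contains no corner, even if we widen it by $1$ on both sides. Hence each component $Z$ of its intersection with $P$ is a trapezoid between two edges of $P$, and $Z$ extends to a trapezoid $Z^+$ in the widened strip. We call $Z$ a \emph{row trapezoid}. By convexity,
\begin{equation}\label{eq:cell}
\text{a cell with a node in $Z$ lies in $P$ if and only if its four vertices lie in $Z^+$.}
\end{equation}
The ordinary horizontal tracks divide $Z$ into \emph{rows}, numbered $1,\dots,r$ from below.

\begin{definition}
A \emph{row pipe} is a row trapezoid whose two edges are steep. Symmetrically, a \emph{column pipe} is a column trapezoid whose two edges are flat.
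\end{definition}

\paragraph{Step 3: Summarise each pipe.}
In a row pipe, let $h_j$ be the number of horizontal links in row $j$, and $v_j$ the number of vertical links between rows $j$ and $j+1$. If all nodes of row $j$ get the label $\sigma_j$, the links inside the pipe cost
\[
\Phi(\sigma)=\sum_{j=1}^rh_j(1-\sigma_j)+\sum_{j=1}^{r-1}v_j\max\{\sigma_j,\sigma_{j+1}\}.
\]
We compute the four numbers $T_{ab}=\min\{\Phi(\sigma):\sigma_1=a,\ \sigma_r=b\}$. A \emph{switch} of $\sigma$ is an index $j$ with $\sigma_j\ne\sigma_{j+1}$. As we will see, a switch from $1$ to $0$ and a switch from $0$ to $1$ at $j$ have the prices
\[
\Psi_{10}(j)=\sum_{i=1}^j(v_i-h_i)\qquad\text{and}\qquad\Psi_{01}(j)=v_j-\Psi_{10}(j).
\]
We compute indices $j_{10},j_{01}\in\{1,\dots,r-1\}$ minimising these two functions. The pipe is \emph{overloaded} if $\Psi_{01}(j_{01})+\Psi_{10}(j_{10})<0$. Overloaded pipes have disjoint interiors by Lemma~\ref{lem:overlap} below.

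\paragraph{Step 4: Divide $P$ into regions.}
The special tracks cut the interior of $P$ into \emph{faces}. We cut further along the top of row $j_{01}$ and the top of row $j_{10}$ in each pipe that is not overloaded. Finally, we erase all cuts inside each overloaded pipe and divide it into just two parts, its first row and the rest. The resulting parts of $P$ are the \emph{regions}.

\paragraph{Step 5: Label the regions optimally.}
Given labels for the regions, let each node inherit the label of its region. The \emph{reduced cost} $F^*$ is defined like $F$, except that the links inside an overloaded pipe together cost $T_{ab}$, where $a$ and $b$ are the labels of its first row and of the rest. We output the minimum of $F^*$.

\subsection{Structural results on pipes and optimal labellings}

We begin with the basic properties of a row pipe. Translate it so that the nodes of row $j$ have $Y=j$, and let its left and right edges lie on the lines $X=a_1Y+\beta_1$ and $X=a_2Y+\beta_2$. Put $\alpha_i=(1+a_i)/2\in(0,1)$ and
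\[
g(k)=\max\{0,\ \lfloor\alpha_2k+\beta_2\rfloor-\lfloor\alpha_1k+\beta_1\rfloor-1\}.
\]

\begin{lemma}\label{lem:pipe}
\begin{enumerate}
\item[(a)] Consecutive nodes of a row are linked, and every node except possibly the first and last of its row has a link going down. Moreover, $h_j=g(2j)$ and $v_j=g(2j+1)$.
\item[(b)] $\Phi(\sigma)=\Phi(\sigma_r,\dots,\sigma_r)+\sum_j\Psi_{\sigma_j\sigma_{j+1}}(j)$, where the sum is over the switches of $\sigma$.
\item[(c)] $\Psi_{01}(j)+\Psi_{10}(j')\ge\max\{v_j,v_{j'}\}-|j-j'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the edges are steep, a cell lies between them as soon as its left and right vertices do. This gives the first claim of (a). It also gives the second, since a node with two horizontal links has both its lower posts in the pipe. The nodes or posts on the line $Y=k/2$ are the points with $X=i-k/2$, $i\in\Z$. Such a point lies between the edges if and only if $\alpha_1k+\beta_1<i<\alpha_2k+\beta_2$, and each pair of consecutive such points gives one cell. This proves (a).

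For (b), note that $\max\{\sigma_j,\sigma_{j+1}\}$ equals $\sigma_j+1$ at a switch from $0$ to $1$, and $\sigma_j$ otherwise. Then use
\[
\sum_{j<r}(v_j-h_j)\sigma_j=\sum_{j<r}\Psi_{10}(j)(\sigma_j-\sigma_{j+1})+\Psi_{10}(r-1)\sigma_r .
\]
For (c), we have
\begin{equation}\label{eq:incr}
\Psi_{10}(j)-\Psi_{10}(j-1)=g(2j+1)-g(2j),\qquad \Psi_{01}(j)-\Psi_{01}(j-1)=g(2j)-g(2j-1).
\end{equation}
These differences are at most $1$ in absolute value, and $\Psi_{01}(j)+\Psi_{10}(j)=v_j$.
\end{proof}

\begin{lemma}\label{lem:overlap}
If the interiors of two distinct pipes meet, then one is a row pipe, the other is a column pipe, and both contain the whole rectangle in which their strips intersect. They are not both overloaded.
\end{lemma}

\begin{proof}
Pipes of the same kind have disjoint interiors. Let $B$ be the rectangle, and consider the component of $P\cap B$ through a common interior point. It lies in both pipes. If it were not all of $B$, it would contain a boundary point of $P$. That point is not a corner, yet it would lie on a steep edge and on a flat edge, which is impossible.

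Let the pipes have $r$ rows and $r'$ columns. Every horizontal track through $B$ has $r'+1$ posts in $B$, so $v_j\ge r'$ for all $j$. If the row pipe is overloaded, then $r>r'$ by Lemma~\ref{lem:pipe}(c). If the column pipe is overloaded, then $r'>r$.
\end{proof}

We now choose a particular optimal labelling. All the tracks together cut the interior of $P$ into \emph{pixels}, each containing at most one node. Inside a trapezoid, a pixel is the part of a unit square that lies in the trapezoid, and so it is convex. We label all pixels, including those without a node. The cost is that of the induced labelling of $V$.

A \emph{chord} is a component of the intersection of a track with the interior of $P$. The posts cut the chords into \emph{sides}, each of which separates two pixels. A \emph{wall} is a side that has a post as an endpoint and separates pixels with different labels. Thus a wall either joins two posts and has length $1$, or joins a post to the boundary and is shorter. A \emph{cross-cut} of a row pipe is a chord on one of its ordinary horizontal tracks that consists of walls, all with the same label above them.

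\emph{Fix a labelling of the pixels that has minimum cost, subject to this has minimum total wall length, and subject to both has the fewest pixels labelled $1$.} Its cost is $\nu(P)$. We use the last condition only once, in a way that is symmetric in the two labels. To \emph{flip} a pixel is to change its label.

\begin{lemma}\label{lem:local}
Let $s$ be a wall in the interior of a row trapezoid $Z$.
\begin{enumerate}
\item[(a)] If $s$ ends on an edge, it makes an angle of more than $45^\circ$ with that edge.
\item[(b)] If $s$ has length $1$, then the cell with diagonal $s$ lies in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose the angle is less than $45^\circ$. Form the right triangle with leg $s$, with the right angle at the post of $s$, and with the hypotenuse on the edge. Its vertices lie in $Z$, and its other leg is shorter than $s$. So the triangle is a pixel, and it has no node because both legs are shorter than $1$. Flipping it keeps the cost and shortens the walls, a contradiction.

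(b) Suppose that one of the two pixels at $s$ misses the centre of its unit square. By convexity, the pixel does not reach the side of the square opposite to $s$, and its two sides perpendicular to $s$ have total length less than $1$. Again, flipping it keeps the cost and shortens the walls. So both centres lie in $Z$, and hence all four vertices of the cell do.
\end{proof}

The next lemma is our main structural result. It holds whatever the angles of $P$ are.

\begin{lemma}\label{lem:walls}
Every wall on an ordinary track is part of a cross-cut of a pipe.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\begin{scope}
\fill[gray!25] (0,0)--(1,0)--(1,0.7)--(0.5,1)--(0,1)--cycle;
\draw (-0.3,1.48)--(1.6,0.34);
\draw[ultra thick] (-0.6,0)--(1,0)--(1,0.7);
\fill (0.5,0.5) circle (1.5pt);
\node[below] at (0.2,0) {$s$}; \node[below] at (1.1,0) {$d$}; \node[right] at (1,0.25) {$u$};
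\node at (0.5,-0.95) {(1)};
\end{scope}
\begin{scope}[xshift=3.6cm]
\fill[gray!25] (0.3,0)--(3,0)--(3,1)--(-0.3,1)--cycle;
\draw (0.6,-0.5)--(-0.54,1.4);
\draw[ultra thick] (0.3,0)--(3,0)--(3,1);
\foreach \x in {0.5,1.5,2.5} \fill (\x,0.5) circle (1.5pt);
\node[below] at (1.7,0) {$s$}; \node[below] at (3.1,0) {$d$}; \node[left] at (0.25,-0.1) {$d'$}; \node[right] at (3,0.5) {$u$};
\node at (1.5,-0.95) {(2)};
\end{scope}
\begin{scope}[xshift=8.6cm]
\fill[gray!25] (0,0) rectangle (3,1);
\draw[ultra thick] (0,-0.5)--(0,0)--(3,0)--(3,1);
\foreach \x in {0.5,1.5,2.5} \fill (\x,0.5) circle (1.5pt);
\node[below] at (1.5,0) {$s$}; \node[below] at (3.1,0) {$d$}; \node[left] at (0,0) {$d'$}; \node[right] at (3,0.5) {$u$};
\node at (1.5,-0.95) {(3)};
\end{scope}
\end{tikzpicture}
\caption{The set $R$ (grey) in the proof of Lemma~\ref{lem:walls}. Thick lines are walls, thin lines are edges of $P$, and dots are nodes.}
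\label{fig:moves}
\end{figure}

\begin{proof}
We may assume that the wall is horizontal. It lies in a row trapezoid $Z$. Extend it to a maximal segment $s$ of walls that all have the same label $c$ above them. If both ends of $s$ lie on edges, these are steep by Lemma~\ref{lem:local}(a), and $s$ is a cross-cut of a pipe.

Suppose otherwise. At an end of $s$ that is a post, at least one of the two vertical sides is a wall, since $s$ is maximal. After reflections, we may assume that the right end $d$ is a post and that the side $u$ going up from $d$ is a wall. Let $d'$ be the left end of $s$. We define a set $R$ of pixels in the row above $s$; see Figure~\ref{fig:moves}.
\begin{enumerate}
\item[(1)] If $|u|<1$, then $R$ consists of the pixel immediately to the left of $u$.
\item[(2)] If $|u|=1$ and $d'$ lies on an edge, which must be steep, then $R$ consists of all pixels of the row to the left of $u$.
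\item[(3)] If $|u|=1$ and $d'$ is a post, then $R$ consists of the pixels directly above $s$.
\end{enumerate}
Give all pixels of $R$ the label $1-c$.

\emph{The cost does not increase.} Let $z$ be a node in $R$. Its lower right post lies on $s$; in case (2) this is because the edge is steep. So the bottom side of its pixel is part of $s$, and $z$ had label $c$. A link going down or right from $z$ ends at a node that now has label $1-c$. We make two observations, using~\eqref{eq:cell}.

If $z$ has a link going left, then it has one going down. Indeed, its lower left post is in $Z$, so the bottom side of its pixel is a wall of length $1$, and Lemma~\ref{lem:local}(b) applies.

If $z$ has a link going up, then it has one going right. Indeed, its upper right post is in $Z$, which excludes case (1). The node immediately to the right of $u$ is then in $Z$ by Lemma~\ref{lem:local}(b), and by convexity so is the right neighbour of $z$. Thus the cell to the right of $z$ has all its vertices in $Z$.

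If $c=1$, only links going left from nodes in $R$ can become paid, while every link going down from such a node ceases to be paid. If $c=0$, only links going up can become paid, while every link going right ceases to be paid. By the two observations, the cost does not increase.

\emph{The length of the walls.} In case (1), the wall $u$ ends on a flat edge by Lemma~\ref{lem:local}(a). Let $t$ be the bottom side of the pixel, and put the origin at $d$. A point $(X,1)$ of $Z$ with $X\le0$ lies below the flat edge through $(0,|u|)$, so $|X|>1-|u|$. Hence the top side of the pixel, if there is one, is shorter than $u$. Its left side, if there is one, is no longer than $t$. This is trivial if $|t|=1$, and otherwise $t$ ends on a steep edge and the same argument applies. The walls $t$ and $u$ disappear, so the walls get shorter, a contradiction.

In case (2), walls of length $|s|+1$ disappear. New walls can only appear along the top of $R$, which is shorter than $|s|+1$ because the edge is steep. This is again a contradiction.

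So we are in case (3). Walls of length $|s|+1$ disappear, and new ones can only appear along the top and the left of $R$. Hence the length does not increase. It would decrease if the side going up from $d'$ had been a wall, so the side going down from $d'$ is a wall. We can therefore repeat the whole argument after a half-turn. It shows that flipping the pixels directly below $s$ also increases neither the cost nor the length. One of the two flips decreases the number of pixels labelled $1$, which is the final contradiction.
\end{proof}

\begin{lemma}\label{lem:layered}
If a row pipe has a cross-cut or is overloaded, then it has no vertical wall in its interior. In particular, the labelling is constant on the nodes of each of its rows.
\end{lemma}

\begin{proof}
Suppose there is a vertical wall. It joins two posts, by Lemma~\ref{lem:local}(a). If one of them lies on an ordinary horizontal track, then the horizontal chord through it is not a cross-cut, since both labels occur on one side of the chord. By Lemma~\ref{lem:walls} the chord contains no wall, so the vertical wall continues into the next row. Repeating this, we see that the pipe has no cross-cut and that each row contains a vertical wall of length $1$. By Lemma~\ref{lem:local}(b), each row has nodes of both labels.

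It remains to show that the pipe is not overloaded. Suppose it is. Then $j_{01}\neq j_{10}$. Let $I$ be the set of nodes in the rows between these two switch positions, and let $S$ be the set of nodes labelled $1$.

If $j_{01}<j_{10}$, then $F(I)<F(\emptyset)$ by Lemma~\ref{lem:pipe}(b). Put $A=I\cap S$. The difference $F(A)-F(\emptyset)$ is the number of vertical links touching $A$ minus the number of horizontal links inside $A$. A maximal horizontal run of $k$ nodes of $A$ contains $k-1$ horizontal links. It is not a whole row, so at least $k-1$ of its nodes have a link going down. Thus $F(A)\ge F(\emptyset)$, and Lemma~\ref{lem:konig} gives $F(S\cup I)\le F(S)+F(I)-F(A)<F(S)$.

If $j_{10}<j_{01}$, then $F(V\setminus I)<F(V)$. Put $A=I\setminus S$. The difference $F(V\setminus A)-F(V)$ is the number of horizontal links touching $A$ minus the number of vertical links inside $A$. The first number is at least $|A|$, since $A$ contains no whole row, and the second is at most $|A|$. Thus $F(S\setminus I)\le F(S)+F(V\setminus I)-F(V\setminus A)<F(S)$.

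Both cases contradict the optimality of $S$. The last claim follows because consecutive nodes of a row are linked, so that the side between them joins two posts.
\end{proof}

\subsection{Correctness of the algorithm}

We show that $\min F^*=\nu(P)$. Given labels for the regions, we can fill each overloaded pipe with a sequence $\sigma$ attaining $T_{ab}$. Links that leave a pipe start in its first or last row, so the resulting labelling of $V$ has cost $F^*$. Hence $\min F^*\ge\nu(P)$.

For the converse, start from the labelling fixed above, and call a pipe \emph{active} if it has a cross-cut. If an active pipe overlaps another pipe, then by Lemma~\ref{lem:overlap} the cross-cut passes through that pipe in the direction that Lemma~\ref{lem:layered} excludes. So an active pipe overlaps no other pipe that is active or overloaded.

Consider an active pipe that is not overloaded. By Lemma~\ref{lem:layered}, its nodes are labelled according to a sequence $\sigma$. Any two consecutive switches have non-negative total price, so we delete such pairs until at most one switch is left. We then move that switch to $j_{01}$ or $j_{10}$. This keeps $\sigma_1$ and $\sigma_r$, and by Lemma~\ref{lem:pipe}(b) it does not increase the cost. We do this in all such pipes.

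Call a node \emph{live} if it has a link. We claim that two live nodes $z,z'$ in the same region, outside the overloaded pipes, now have the same label. This is clear inside an active pipe. Otherwise, consider the face containing $z$ and $z'$. As it has two nodes, it lies in a row or column trapezoid $Z$ and is convex. It contains no wall, by Lemma~\ref{lem:walls}. So it suffices to show that every chord crossed by the segment $zz'$ contains a post. Take cells in $Z^+$ at $z$ and at $z'$. The track of the chord weakly separates their centres, so some translate of a cell in their convex hull is centred on the track. The track therefore meets $Z^+$ in a segment of length at least $1$, which contains a post. This proves the claim.

Give each such region the label of its live nodes, or any label if it has none. Each overloaded pipe is labelled according to a sequence $\sigma$, by Lemma~\ref{lem:layered}, and we give its two regions the labels $\sigma_1$ and $\sigma_r$. Then $F^*\le\nu(P)$.

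\subsection{Bounding the size of the reduced instance}

There are $O(n)$ special tracks. Together with the edges of $P$, they form a subdivision of complexity $O(n^2)$, so there are $O(n^2)$ faces and pipes. A face lies in at most one row pipe and at most one column pipe, and hence Step 4 cuts it into at most nine parts. Thus the subdivision into regions has complexity $O(n^2)$.

A link crosses exactly one track, so its ends lie in the same region or in adjacent regions. Therefore $F^*$ is a sum of $O(n^2)$ terms, each depending on one region or on two adjacent regions. The adjacency graph of the regions is planar.

\subsection{Implementation of the individual steps}\label{sec:impl}

We show that Step 3 takes $\theta^{-3}L^{O(1)}$ time per pipe, and that the other steps take $n^2L^{O(1)}$ time regardless of $\theta$. This will prove Theorem~\ref{thm:packing}.

\paragraph{Step 1.}
A nonzero number obtained by $O(1)$ arithmetic operations from $O(L)$-bit fractions has absolute value at least $2^{-O(L)}$. In particular, a grid point outside $P$ has distance at least $2^{-O(L)}$ from $P$. So does some point of each cell not contained in $P$: triangulate the part of the cell outside $P$ and take the centroid of a triangle.

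We replace $P$ by its Minkowski sum with $[-\eta,\eta]^2$, where $\eta=2^{-cL}$ for a large constant $c$. This keeps $C(P)$ and leaves no grid point on the boundary. It shifts every edge in parallel and adds $O(n)$ tiny edges at the corners, so it can be computed corner by corner. We then apply the map $(X,Y)\mapsto(X,(1+2^{-c'L})Y)$ to $P$, for a much larger constant $c'$. This keeps the previous properties, removes the slopes $\pm1$, preserves parallelism, and changes angles by a factor less than $2$.

\paragraph{Steps 2 and 4.}
The subdivisions are computed by a plane sweep.

\paragraph{Step 3.}
Any single value of $\Psi_{01}$ or $\Psi_{10}$, and the value of $\Phi$ on a constant sequence, is found in $L^{O(1)}$ time by counting lattice points in convex polygons. For the minimisation we need two lemmas on rotations of the circle $\R/\Z$. All numbers in their statements are rational with $O(L)$ bits, and arcs have the form $[\gamma,\gamma')$. The first is a version of the familiar Euclidean renormalisation of a rotation.

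\begin{lemma}\label{lem:product}
Let $f$ map the circle to a monoid and be constant on each arc of a partition into $O(1)$ arcs. Then $f(x)f(x+\rho)\cdots f(x+t\rho)$ can be computed with $L^{O(1)}$ multiplications in the monoid and $L^{O(1)}$ additional time.
\end{lemma}

\begin{proof}
After clearing denominators, we have a rotation by $p$ on $\{0,\dots,N-1\}$, and $f$ is constant on each of $b$ intervals. If $p=0$, we use repeated squaring. Otherwise we may assume $p\le N/2$, by reflecting. Cut the orbit each time it wraps around. The product over one piece is a product of at most $b$ powers, and we evaluate the first and last pieces directly.

Every other piece starts at some $y<p$ and contributes $f'(y)=f(y)f(y+p)\cdots$, taken over all arguments below $N$. The next piece starts at $(y-N)\bmod p$. The number of arguments below a given interval endpoint changes at most once as $y$ runs through $\{0,\dots,p-1\}$. So $f'$ is constant on each of at most $b+1$ intervals. We compute its values and recurse with modulus $p$. The depth of the recursion is $O(L)$.
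\end{proof}

Two non-parallel edges give two different rotations, and Lemma~\ref{lem:product} no longer applies directly. The point of the next lemma is that, in the range where a minimum can occur, one of the two sequences is periodic apart from a few interruptions.

\begin{lemma}\label{lem:two}
For $i=1,2$, let $\chi_i(j)\in\{0,1\}$ indicate whether $x_i+j\rho_i$ lies in a given arc of length $\alpha_i$, and suppose that $\delta=\alpha_2-\alpha_1>0$. A minimiser of $W(t)=\sum_{j=1}^t(\chi_2(j)-\chi_1(j))$ over $0\le t\le t_0$ can be found in $\delta^{-2}L^{O(1)}$ time.
\end{lemma}

\begin{proof}
Let $Q=\lceil8/\delta\rceil$. By adding a suitable $2^{-O(L)}$ to $\rho_i$, we can make its denominator exceed $Q$ without changing $\chi_i$ on $[1,t_0]$. Let $q_i\le Q<Q_i$ be the denominators of two consecutive convergents of $\rho_i$. Then $q_i\rho_i$ is within $1/Q_i$ of an integer, and $\rho_i$ is within $Q_i^{-2}$ of a reduced fraction with denominator $Q_i$.

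By the last fact, any $Q_i$ consecutive points of the $i$th orbit lie one in each part of some partition of the circle into $Q_i$ equal intervals. So an arc of length $\alpha$ contains between $\alpha Q_i-2$ and $\alpha Q_i+2$ of them; this is the Denjoy--Koksma inequality. It follows that $|\sum_{j\le t}\chi_i(j)-\alpha_it|\le2t/Q+Q_i$. Suppose that $Q_1\ge Q_2$; in the other case we exchange the roles of $\chi_1$ and $\chi_2$ below. Then $W(t)\ge\delta t/2-2Q_1$. As $W(0)=0$, we may assume that $t_0\le4Q_1/\delta$.

Call $j$ \emph{exceptional} if $\chi_1(j+q_1)\ne\chi_1(j)$. For such $j$, the point $x_1+j\rho_1$ lies in one of two arcs of length at most $1/Q_1$. Hence at most six of any $Q_1$ consecutive indices are exceptional, and $[1,t_0]$ contains $O(1/\delta)$ exceptional indices. Lemma~\ref{lem:product} counts them in any range, so we can list them by binary search. Cut $[1,t_0]$ after each of them. On each piece, $\chi_1$ agrees with a sequence of period $q_1$.

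Fix a piece. For a binary word, we record its length and the following data for each of the $q_1$ shifts of the periodic sequence: the sum of the word minus the shifted sequence, the least prefix sum of this difference, and a position attaining it. The record of a concatenation is obtained from the records of its two parts with $O(q_1)$ arithmetic operations. So Lemma~\ref{lem:product} gives the record of $\chi_2$ on the piece in $q_1L^{O(1)}$ time. Since $q_1=O(1/\delta)$, combining the pieces proves the lemma.
\end{proof}

If the two edges of the pipe are parallel, then $h_j$, $v_j$, and the differences~\eqref{eq:incr} depend only on $2\alpha_1j\bmod1$, and they are constant on $O(1)$ arcs. We obtain the numbers $T_{ab}$ from Lemma~\ref{lem:product} by taking the $(\min,+)$ product of the $2\times2$ matrices $(h_j(1-a)+v_j\max\{a,b\})_{a,b}$ over $j<r$ and adding $h_r(1-b)$. We obtain $j_{01}$ and $j_{10}$ by applying the lemma to records of least prefix sums, as above.

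Suppose the edges are not parallel. After a reflection, we may assume that the pipe widens upwards, so that $\delta=\alpha_2-\alpha_1\in(0,1)$. The angle between the edges is $\arctan a_2-\arctan a_1\le2\delta$, whence $\delta\ge\theta/4$. The line $Y=0$ meets $Z^+$, so $\beta_2>\beta_1$ and $g(k)>\delta k-2$. In particular, $v_j\ge\delta j$ for $j\ge2/\delta$.

Divide $\{1,\dots,r-1\}$ into consecutive blocks. The block starting at $j$ is $\{j\}$ if $j<2/\delta$, and otherwise it ends at $\min\{j+\lfloor\delta j\rfloor,r-1\}$. There are $O(L/\delta)$ blocks. By Lemma~\ref{lem:pipe}(b) and (c), deleting two consecutive switches in the same block does not increase $\Phi$. So each $T_{ab}$ is attained with at most one switch per block, placed at a minimiser of $\Psi_{01}$ or $\Psi_{10}$ in that block. Given these minimisers, dynamic programming over the blocks yields all $T_{ab}$, and we also get $j_{01}$ and $j_{10}$.

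On a block with more than one element, $g$ is positive. There $g(k+1)-g(k)=\omega_2(k)-\omega_1(k)$, where $\omega_i(k)$ indicates whether $\alpha_ik+\beta_i$ lies in the arc $[1-\alpha_i,1)$. By~\eqref{eq:incr}, Lemma~\ref{lem:two} with $\rho_i=2\alpha_i$ finds the minimisers. The total time is $\delta^{-3}L^{O(1)}$.

\paragraph{Step 5.}
We first count the links inside each region and between adjacent regions. For each special track, we find the points on it at which a translate of a cell can be centred without leaving $P$. Each edge forbids an open interval, so these points form $O(n)$ intervals, which we find by sorting. Merging them with the list of region boundaries on the track counts the links that cross it. Every other link lies within one face of a trapezoid. Outside the overloaded pipes, the regions in such a face are convex with $O(1)$ sides. By~\eqref{eq:cell}, each remaining count is then a count of lattice points in a convex polygon with $O(1)$ sides.

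Every term $\varphi(a,b)$ of $F^*$ on two regions satisfies $\gamma:=\varphi(0,1)+\varphi(1,0)-\varphi(0,0)-\varphi(1,1)\ge0$. For links this is immediate. For $T_{ab}$ it follows by taking the pointwise minimum and maximum of sequences attaining $T_{01}$ and $T_{10}$. So $\varphi$ is an affine function plus $\gamma a(1-b)$, and we can use the standard reduction to minimum cut~\cite{PR}. The term $\gamma a(1-b)$ becomes an arc of capacity $\gamma$ between the two regions. The linear term of each region becomes an arc to a private sink or from a private source, according to its sign. The network is planar and has size $O(n^2)$, so one flow computation~\cite{BKMNW} gives $\min F^*$. This completes the proof of Theorem~\ref{thm:packing}.

\section{Hardness for small angles}

We return to the original coordinates $(x,y)$. Let $\unc(P)=|C(P)|-2\nu(P)$ be the number of cells left uncovered by a maximum packing. We reduce from Subset Sum: given positive integers $s_1,\dots,s_m$ and $t$, let $\kappa$ be the number of index sets $I$ with $\sum_{i\in I}s_i=t$.

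\subsection{A walk that encodes subset sums}

A \emph{linear walk} is a function $S\colon\Z\to\Z$ with $S(0)=0$ and $S(k)-S(k-1)=(-1)^{\lfloor\xi k+\beta\rfloor}$ for all $k$. It is represented by the rational numbers $\xi$ and $\beta$, which matter only modulo $2$.

\begin{lemma}\label{lem:walk}
Let $N\ge4$ be a power of two, let $c_1,\dots,c_d$ be multiples of $4$, and let $c$ be even. In polynomial time we can find a linear walk $\widehat S$ and positive integers $\Lambda,H,\pi_0$ such that:
\begin{enumerate}
\item[(i)] $\Lambda\equiv c\pmod N$, $\widehat S(k+\Lambda)=-\widehat S(k)$ for all $k$, and $\widehat S(k)=k$ for $|k|\le N$;
\item[(ii)] $N-H\le\widehat S(k)\le H$ for $0\le k\le\Lambda$;
\item[(iii)] the set $\Pi=\{k\in[0,\Lambda]:\widehat S(k)=H\}$ contains $\pi_0$, and modulo $N$ the set $\Pi-\pi_0$ is the set of subset sums of $c_1,\dots,c_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
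We describe walks by words. The letter $\la$ means ``take one step'', and $\lb$ means ``reverse direction'' and takes no time. Let $\|U\|$ be the number of letters $\la$ in a word $U$. Define
\[
U_1=\la,\qquad V_0=\lb,\qquad V_i=U_i^{m_i}V_{i-1}U_i^{m_i},\qquad U_{i+1}=V_iV_iU_i .
\]
Each $\|U_i\|$ is odd, and $\|V_i\|=\|V_{i-1}\|+2m_i\|U_i\|$ is even. So we can choose $m_i\in[N,2N)$ to give $\|V_i\|$ any even residue modulo $N$. We make $\|V_i\|\equiv c_i/2$ for $i\le d$, and $\|V_{d+1}\|\equiv c$. Put $H_i=m_1+\dots+m_i$. We claim that for $i\ge1$, when we start at height $0$ heading up:
\begin{itemize}
\item $U_i$ ends at height $1$ heading up, and stays strictly between $-H_i$ and $H_i$;
\item $V_i$ ends at height $0$ heading down, and stays in $[-H_{i-1},H_i]$;
\item $V_i$ is at height $H_i$ exactly at the times in $\Pi_i$, where $\Pi_1=\{m_1\}$ and
\[
\Pi_{i+1}=m_{i+1}\|U_{i+1}\|+\{0,2\|V_i\|\}+\Pi_i .
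\]
\end{itemize}
This is clear for $i=1$. Assume it for $i$. In $U_{i+1}$, the second copy of $V_i$ is upside down. So $U_{i+1}$ ends at height $1$ heading up, stays in $[-H_i,H_i]$, and is at height $-H_i$ exactly at the times $\|V_i\|+\Pi_i$. The word $V_{i+1}$ consists of upright copies of $U_{i+1}$ starting at heights $0,\dots,m_{i+1}-1$, then an upright $V_i$ starting at height $m_{i+1}$, and then inverted copies of $U_{i+1}$ starting at heights $m_{i+1},\dots,1$. It therefore ends at height $0$ heading down and stays in $[-H_i,H_{i+1}]$. Only the middle $V_i$ and the first inverted $U_{i+1}$ reach $H_{i+1}$, and they do so at the stated times. This proves the claim.

Let $\widehat S$ be the walk of the two-sided infinite repetition of $V_{d+1}$, and put $\Lambda=\|V_{d+1}\|$, $H=H_{d+1}$, and $\pi_0=\min\Pi_{d+1}$. Properties (i)--(iii) follow from the claim and from the fact that $V_{d+1}$ begins and ends with $\la^{m_1}$.

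It remains to show that $\widehat S$ is linear. Consider the substitutions $\tau_m\colon\lb\mapsto\la^m\lb\la^m$ and $\mu\colon\la\mapsto\lb\lb\la$, each fixing the other letter. They are Sturmian morphisms~\cite[Chapter~2]{Lothaire}, and
\[
V_{d+1}=\tau_{m_1}\circ\mu\circ\tau_{m_2}\circ\dots\circ\mu\circ\tau_{m_{d+1}}(\lb).
\]
In a two-sided word, number the occurrences of each letter so that number $1$ is the first after the origin. Say that the word has type $(p,q,e)$ if the $k$th $\la$ precedes the $j$th $\lb$ exactly when $pk-qj\le e$. The repetition of $\la^m\lb\la^m$ has type $(1,2m,-m)$. Applying $\tau_m$ adds $2mj-m$ to the number of the last $\la$ before the $j$th $\lb$, so it turns type $(p,q,e)$ into $(p,q+2mp,e-mp)$. Applying $\mu$ adds $2k$ to the number of the last $\lb$ before the $k$th $\la$, so it gives type $(p+2q,q,e)$. We can thus compute a type $(p,q,e)$ for the repetition of $V_{d+1}$. The last $\lb$ before the $k$th $\la$ has number $\lfloor(pk-e-1)/q\rfloor$, and the parity of this number gives the direction of the $k$th step. All numbers have $O((d+1)\log N)$ bits.
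\end{proof}

\subsection{The trapezoid}

Let $N_0$ be a power of two larger than $t$ and $\sum_is_i$, and put $J=2^{m+1}$ and $N=4N_0J$. We apply Lemma~\ref{lem:walk} with $c=N/2-4N_0$ to the $m+1$ numbers
\[
4N_0,\quad4(s_1+2N_0),\quad4(s_2+2^2N_0),\quad\dots,\quad4(s_m+2^mN_0).
\]
Call an integer $j$ \emph{good} if $4(t+jN_0)$ is congruent modulo $N$ to a subset sum of these numbers. This happens exactly when the binary digits of $j\bmod J$, except for the lowest, describe a solution of the Subset Sum instance. So the good integers in $[0,J)$ form $\kappa$ pairs $\{2i,2i+1\}$.

Let $\widehat R$ be the linear walk with $\widehat R(k)=k$ for $|k|\le N/4$ and $\widehat R(k+N/2)=-\widehat R(k)$. Put $w=H+N/4-2$. Since $\pi_0\equiv H\pmod2$, there is an integer $z$ with $|z|\le N/4$ and $w+2z+N/4-\pi_0\equiv4t\pmod N$. Define two linear walks $S,R$ and their gap $D$ by
\[
S(k)=\widehat S(k+z)-z,\qquad R(k)=-\widehat R(k-z)-z,
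\]
\[
D(k)=S(k+w)-R(k)=\widehat S(k+w+z)+\widehat R(k-z).
\]
Let $\ell$ be a positive integer and $M=\ell J\Lambda$. Both $2\Lambda$ and $N$ divide $J\Lambda$, so $S(M)=R(M)=0$. Note also that $\Lambda\ge2H\ge2N$, and hence $M>w$. We have $D(k)\equiv w\pmod2$ and $|D(k)|\le w+2$. Call $k$ \emph{extreme} if $|D(k)|=w+2$, and say that $k$ is in \emph{stage} $j$ if $j\Lambda\le k+w+z<(j+1)\Lambda$.

\begin{lemma}\label{lem:stages}
Stage $j$ contains an extreme integer if and only if $j$ is good. Every $k$ in stage $j$ satisfies $(-1)^jD(k)\ge2-w$. An extreme integer lies in $[1,M-w]$ if and only if its stage lies in $[0,\ell J)$.
\end{lemma}

\begin{proof}
In stage $j$, Lemma~\ref{lem:walk} gives $(-1)^jD(k)\ge N-H-N/4=N-2-w\ge2-w$. So $k$ is extreme if and only if $(-1)^jD(k)=w+2$. This means that $k+w+z=j\Lambda+\pi$ with $\pi\in\Pi$, and that $k-z\equiv N/4+jN/2\pmod N$. By the choice of $\Lambda$ and $z$, the congruence says that $\pi-\pi_0\equiv4(t+jN_0)$. This proves the first two claims.

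For the third, note that $H\le\pi\le\Lambda-H$ and $|z|<H$. Hence $0\le j<\ell J$ if and only if $0\le k+w\le M$. No $k$ with $-w\le k\le0$ is extreme, since for such $k$ we have $|D(k)|\le(k+w)+|k|=w$.
\end{proof}

Represent $S$ by $(\xi_1,\beta_1)$ and $R$ by $(\xi_2,\beta_2)$, with $\xi_1,\beta_1,\beta_2\in[0,2)$ and $\xi_2\in[2,4)$. Let $q$ be a common denominator of $\xi_1$ and $\beta_1$, let $K=16M$, and put
\[
\lambda_1(y)=(K-1+\xi_1)y+\beta_1-1+\tfrac1q,\qquad
\lambda_2(y)=(K-1+\xi_2)(y+1)+K(w+\tfrac12)+\beta_2 .
\]
Our polygon is the trapezoid $P_\ell=\{(x,y):0\le y\le M,\ \lambda_1(y)\le x\le\lambda_2(y)\}$. It can be constructed in time polynomial in $\log\ell$ and the size of the instance.

We say that the cell $[i,i+1]\times[k-1,k]$ is in \emph{row} $k$ and on \emph{diagonal} $u=i+k$. It lies between the two slanted lines if and only if $i\ge\lambda_1(k)$ and $i+1\le\lambda_2(k-1)$. This is equivalent to $l_k\le u<r_k$, where
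\[
l_k=Kk+\lfloor\xi_1k+\beta_1\rfloor,\qquad r_k=K(k+w+\tfrac12)+\lfloor\xi_2k+\beta_2\rfloor .
\]
The $k$th steps of $S$ and $R$ are $(-1)^{l_k}$ and $(-1)^{r_k}$. Both sequences $l_k$ and $r_k$ are increasing. For $1\le k\le M$ the two floors lie in $[0,4M+1]$, so
\begin{equation}\label{eq:order}
l_{k+w}<r_k<r_k+1<l_{k+w+1}\qquad\text{for }1\le k\le M-w.
\end{equation}

\begin{lemma}\label{lem:trapezoid}
We have $\unc(P_\ell)=4\kappa\ell$.
\end{lemma}

\begin{proof}
Let $g_u$ be the number of cells of $C(P_\ell)$ on diagonal $u$. We count even and odd row ends separately, as in the abacus description of domino tilings of skew shapes~\cite{JK}. With $k$ ranging over $1,\dots,M$, define
\[
Q(u)=\sum_{u'\le u}(-1)^{u-u'}g_{u'}=|\{k:l_k\le u,\ l_k\equiv u\}|-|\{k:r_k\le u,\ r_k\equiv u\}|,
\]
where the congruences are modulo $2$. Since $S(M)=R(M)$, we have $Q(u)=0$ when $|u|$ is large. So the even and the odd diagonals hold equally many cells. By K\H{o}nig's theorem, $\unc(P_\ell)/2$ is the maximum of $|X|-|\Gamma(X)|$ over the sets $X$ of cells on even diagonals.

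\emph{It suffices to consider unions of whole diagonals.} The cells on two consecutive diagonals form a path. Suppose the two diagonals have $g\ge1$ and $g'\ge1$ cells. Then a subset of the first with density $x$ has a neighbourhood of density at least $x$ in the second. Indeed, the whole diagonal is adjacent to everything, a proper subset has at least as many neighbours as elements, and if $g'=g+1$ then a nonempty subset has at least one more. Now let $X_\tau$ be the union of the even diagonals on which $X$ has density above $\tau$. For $\tau$ uniform in $[0,1]$, the mean of $|X_\tau|$ is $|X|$, and by what we just saw the mean of $|\Gamma(X_\tau)|$ is at most $|\Gamma(X)|$.

A maximal run $a,a+2,\dots,b$ of even diagonals contributes $\sum_{u=a-1}^{b+1}(-1)^ug_u=-Q(a-2)-Q(b+1)$. Therefore
\begin{equation}\label{eq:unc}
\unc(P_\ell)/2=\max\Bigl(-\sum_{i=1}^{2p}Q(u_i)\Bigr),
\end{equation}
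where the maximum is over $p\ge0$ and sequences $u_1<\dots<u_{2p}$ that are alternately even and odd, starting with even. (A pair with $u_{2i}=u_{2i-1}+1$ corresponds to no run, but it contributes $-g_{u_{2i}}\le0$.)

\emph{Evaluating the maximum.} If $r_k\le u<r_{k+1}$ with $1\le k\le M-w$, we assign $u$ to the stage of $k$. For such $u$, \eqref{eq:order} gives
\[
Q(u)\ge\tfrac12\bigl(w+(-1)^uD(k)\bigr),\qquad\text{with equality for }u\in\{r_k,r_k+1\}.
\]
Every other $u$ lies below all the $r_k$ or above all the $l_k$, and then $Q(u)\ge0$. We now apply Lemma~\ref{lem:stages}. It shows that $Q\ge-1$, and that $Q(u)=-1$ occurs only in a good stage $j\in[0,\ell J)$ and only for $u\not\equiv j\pmod2$. Each such stage does contain a $u$ with $Q(u)=-1$. Moreover, $Q(u)\ge1$ for all $u\equiv j\pmod2$ in stage $j$.

In an alternating sequence, two terms with $Q=-1$ from the same stage are thus separated by a term with $Q\ge1$. So each of the $2\kappa\ell$ good stages contributes at most $1$ to~\eqref{eq:unc}, and all other terms contribute at most $0$. Conversely, the good stages are alternately even and odd. Choosing one $u$ with $Q(u)=-1$ from each gives a sequence with parities odd, even, \dots, odd, even. We add a very small even number and a very large odd number, and obtain the value $2\kappa\ell$.
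\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

\paragraph{Lower bounds.}
By Lemma~\ref{lem:trapezoid}, $C(P_1)$ can be tiled if and only if $\kappa=0$. This proves coNP-hardness for convex quadrilaterals.

For triangles, take $\ell=w$. Since $\xi_2>\xi_1$, the two slanted lines meet below the line $y=0$. Let $\Delta_0$ be the triangle bounded by these three lines. Then $\Delta_1=\Delta_0\cup P_\ell$ is a triangle too, and $C(\Delta_1)$ is the disjoint union of $C(\Delta_0)$ and $C(P_\ell)$. We claim that
\[
\unc(\Delta_1)\le\unc(\Delta_0)+\unc(P_\ell)\le\unc(\Delta_1)+2w+1 .
\]
The first inequality is clear. For the second, consider the vertical slab spanned by row $1$. By the formulas for $l_k$ and $r_k$, only the rows $-w<k\le w+1$ have cells in it. From a maximum packing of $\Delta_1$, remove all dominos with a cell in the slab. In each of these rows, the cells in the slab and the freed cells next to it form an interval, which we refill with horizontal dominos, missing at most one cell. No domino of the new packing crosses the line $y=0$, and the claim follows.

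By Lemma~\ref{lem:trapezoid}, we get $\kappa=\lceil(\unc(\Delta_1)-\unc(\Delta_0))/(4w)\rceil$. The cells of a triangle can be counted in polynomial time, so $\nu(\Delta_0)$ and $\nu(\Delta_1)$ determine $\kappa$.

\paragraph{Upper bounds.}
We use the notation of Section~\ref{sec:packing}. The two colour classes of cells have sizes $F(\emptyset)$ and $F(V)$. So $C(P)$ has no tiling if and only if some labelling costs less than $\max\{F(\emptyset),F(V)\}$. If such a labelling exists, then there is one that is constant on the parts obtained by cutting $P$ along the special tracks and along at most two chords of each pipe. Indeed, if some pipe is overloaded, we take the labelling $I$ or $V\setminus I$ from the proof of Lemma~\ref{lem:layered}. Otherwise we take an optimal labelling of the regions. The chords and labels have polynomial size, and the cost can be evaluated in polynomial time as in Step 5. Hence tileability is in coNP.

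For part (b), it suffices to carry out Step 3 with a \#P oracle. The indices $j_{01}$ and $j_{10}$ are found by binary search with an NP oracle. Fix $\sigma_1$, and let $t_j(b)$ be the least total price of the switches in $\{1,\dots,j\}$ subject to $\sigma_{j+1}=b$. For $j\ge2$,
\[
t_j(1)=\min\{t_{j-1}(1),\,t_{j-1}(0)+\Psi_{01}(j)\},\qquad t_j(0)=\min\{t_{j-1}(0),\,t_{j-1}(1)+\Psi_{10}(j)\}.
\]
It follows that $y_j=t_j(1)-t_j(0)$ is the point of the interval $[-\Psi_{10}(j),\Psi_{01}(j)]$ nearest to $y_{j-1}$, and that $t_{j-1}(0)-t_j(0)=\max\{0,y_j-y_{j-1}\}$. For $\zeta\in\Z+\frac12$, the number $y_j$ lies on the same side of $\zeta$ as the last of these intervals, up to index $j$, that misses $\zeta$. If there is no such interval, it lies on the same side as $y_1$. So $y_j$ can be computed in polynomial time with an NP oracle. By~\cite{TW}, a \#P oracle then gives the sum of the terms $\max\{0,y_j-y_{j-1}\}$. From it we get $t_{r-1}(0)$ and $t_{r-1}(1)$, and Lemma~\ref{lem:pipe}(b) gives the numbers $T_{ab}$. \qed

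\end{document}
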